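\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}

\title{Well-Posedness of the Bitcoin Mining Game\\ with Heterogeneous Miners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean field game of Proof-of-Work mining of Bertucci, Bertucci, Lasry and Lions with any number of populations, which may differ in all their parameters, discount rates included. The game is then not monotone. We prove that its master equation is still well posed, even with the singular reward $1/K$, and that the hashrate converges exponentially fast. With random rewards and costs the equilibrium is unique, and it exists under an integrability condition which is necessary for deterministic rewards. With nonlinear supplies of machines, well-posedness holds if the supplies are concave or if there are two populations. With three populations and convex supplies, there can be several equilibria and no continuous solution of the master equation.
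\end{abstract}

\section{Introduction}

The security of a Proof-of-Work blockchain rests on its hashrate, the computing power devoted to mining. Nobody sets this quantity. It results from the investments of many small miners who share a flow of rewards. Whether these investments determine the hashrate, and whether it settles down, are basic questions about the protocol.

Bertucci, Bertucci, Lasry and Lions \cite{BBLL} model this competition as a mean field game (MFG). Their main result, Theorem 3.1, concerns identical miners. It states that the master equation
\begin{equation}\label{base}
0=-(r+\delta)U+(-\delta K+\lambda U)U'+\frac1{K+\epsilon}-c\quad\text{in }[0,\infty)
\end{equation}
has a unique Lipschitz solution with the natural behavior at $0$ and at infinity. The parameter $\epsilon>0$ removes the singularity of the true reward $1/K$, and the proof relies on monotonicity in the sense of Lasry and Lions \cite{LL}.

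Actual miners pay different prices for electricity and for capital. Theorem 4.2 of \cite{BBLL} treats two populations and allows two discount rates. However, it rests on a monotonicity property which is false in general when these rates differ, as we show in Section \ref{comment}. Our aim is to find out how much of the well-posedness survives.

Our main result, Theorem \ref{main}, is that all of it does when investment is linear in the value of a machine, as in \eqref{base}. The number of populations is arbitrary, each has its own discount rate, depreciation rate, friction and cost, and $\epsilon=0$ is allowed. The hashrate converges to a stationary state, at a rate which cannot be improved in general.

We then consider two extensions. In the first, the reward and the costs are arbitrary adapted processes. We prove uniqueness with no growth restriction, and existence under a condition which is also necessary when the reward is deterministic. In the second, the supply of machines is nonlinear. One could hope for well-posedness with all nondecreasing supplies and any number of populations. We prove this for concave supplies, and for arbitrary supplies with two populations. We disprove it for three populations with convex supplies.

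The general theory of master equations in finite state space, developed by Bertucci \cite{B} and by Bertucci and Meynard \cite{BM}, uses monotone couplings and at most one discount rate. Alasseur, Basei, Bertucci and Cecchin \cite{ABBC} study a one-dimensional equation close to \eqref{base} for renewable capacities. Calvia, Federico, Ferrari and Gozzi \cite{CFFG} prove existence, uniqueness and monotone convergence for one population with a singular isoelastic price and linear investment. Capacity investment with other kinds of heterogeneity is studied in \cite{HLS,KPZ}. Examples of non-uniqueness in other multi-population MFG are given by Bardi and Fischer \cite{BF}. We know of no earlier proof of well-posedness for the mining game with distinct discount rates.

Several of our tools come from elsewhere. Adding a linear function of the state to the adjoint variable can reveal a hidden monotonicity, as shown by Bansil and M\'esz\'aros \cite{BaM}; see also \cite{CDLM} for transformations by discount factors. Our shift depends on the population. The basic energy identity is a variant, with non-scalar damping, of one used for second order monotone evolution equations since Barbu and Brezis; see \cite{Br,M}. Existence in the random case uses the continuation method of Hu and Peng \cite{HP}.

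Section \ref{model} sets up the game and Section \ref{analysis} proves the main result. Section \ref{ext} contains the extensions and the counterexample. Section \ref{comment} discusses monotonicity, and Section \ref{concl} lists what remains open.

\section{The model}\label{model}

There are $N$ populations. Population $i$ owns a real hashrate $K_i$, that is, a hashrate adjusted for technological progress. It has a discount rate $r_i>0$, a depreciation rate $\delta_i>0$, an investment parameter $\lambda_i>0$ and an electricity cost $c_i\ge0$. We set
\[
\rho_i=r_i+\delta_i,\qquad r=\min_i r_i,\qquad \delta=\min_i\delta_i,\qquad \bar c=\max_i c_i .
\]
We write $|x|=\sum_i|x_i|$ and $\|x\|^2=\sum_i x_i^2/\lambda_i$. For a fixed $\epsilon\ge0$, the state space is $\OO=\{x\in\R_+^N:\epsilon+|x|>0\}$, and $\OO_\eta=\{x\in\R_+^N:\epsilon+|x|\ge\eta\}$ for $\eta>0$.

The blockchain pays a reward $R\ge0$ per unit of time. We take $R=1$ except in Section \ref{random}. As in Section 4.2 of \cite{BBLL}, a machine runs only if its revenue covers its cost. Let $S_p(x)=\sum_{c_j\le p}x_j$ and $S_p^-(x)=\sum_{c_j<p}x_j$. The revenue of a running unit, which we call the \emph{price}, and the profit of a unit of population $i$ are
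\begin{equation}\label{deff}
\pi(x)=\min\{p\ge0:\ p(\epsilon+S_p(x))\ge R\},\qquad f_i(x)=(\pi(x)-c_i)_+ .
\end{equation}
For $p>0$ and $R>0$, this definition gives
\begin{equation}\label{char}
\pi\le p\iff \epsilon+S_p\ge R/p,\qquad\qquad \pi\ge p\iff\epsilon+S_p^-\le R/p .
\end{equation}

\begin{lemma}\label{static}
For $x,x'\in\OO$,
\begin{gather*}
\frac{R}{\epsilon+|x|}\le\pi(x)\le\bar c+\frac R{\epsilon+|x|},\qquad \langle x,f(x)\rangle\le R,\\
\langle x-x',f(x)-f(x')\rangle\le0,\qquad R\,|\pi(x)-\pi(x')|\le\pi(x)\pi(x')\,|x-x'| .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $R>0$. The first line follows from \eqref{char} and $\langle x,f\rangle\le\pi S_\pi^-$. If $\pi(x')<p<\pi(x)$, then \eqref{char} yields
\begin{equation}\label{between}
S_p(x')-S_p(x)\ge R/\pi(x')-R/\pi(x)>0 .
\end{equation}
This proves the last inequality. The remaining one follows from
\[
\langle x-x',f(x)-f(x')\rangle=\int_{\pi(x')}^{\pi(x)}(S_p(x)-S_p(x'))\,dp .\qedhere
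\]
\end{proof}

In \eqref{base} the machines cannot be turned off. To include this case, we also allow in Section \ref{analysis} the \emph{always-on} model
\begin{equation}\label{on}
N=1,\qquad f(x)=\frac1{x+\epsilon}-c,\qquad \epsilon c<1 .
\end{equation}
In both models $f$ is bounded below, $x_if_i(x)\le1$, $-f$ is monotone, and $f$ is bounded and Lipschitz on every $\OO_\eta$.

An \emph{equilibrium} from $x\in\OO$ is a continuous path $K$ in $\OO$, with $K(0)=x$, such that the following integrals are finite and
\begin{equation}\label{eq}
U_i(t)=\int_t^\infty e^{-\rho_i(s-t)}f_i(K(s))\,ds,\qquad \dot K_i=-\delta_iK_i+\lambda_iU_i .
\end{equation}
The associated master equation is
\begin{equation}\label{ME}
0=-\rho_i\,\UU_i+\sum_{j=1}^N(-\delta_jx_j+\lambda_j\UU_j)\,\partial_j\UU_i+f_i(x)\quad\text{in }\OO,\qquad 1\le i\le N .
\end{equation}
A function $\UU$ is a \emph{solution along characteristics} if from every $x$ there is an equilibrium with $U(t)=\UU(K(t))$ for all $t$. A function $V:\OO\to\R^N$ is \emph{admissible} if it is locally Lipschitz and, for every $i$,
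\begin{itemize}
\item $V_i(x)\ge0$ when $x_i=0$ and, if $\epsilon=0$, when $|x|$ is small;
\item $\limsup_{|x|\to\infty}V_i(x)/|x|\le0$.
\end{itemize}

\section{Analysis of the master equation and of the hashrate}\label{analysis}

\subsection{Existence and uniqueness of the equilibrium}

\begin{theorem}\label{main}
Let $N\ge1$ and $\epsilon\ge0$, and let $f$ be given by \eqref{deff} or \eqref{on}.
\begin{enumerate}
\item[(i)] There is exactly one equilibrium from each $x\in\OO$. Hence $\UU(x):=U(0)$ is the only solution along characteristics.
\item[(ii)] The function $\UU$ is bounded and Lipschitz on every $\OO_\eta$. It is the only admissible function which solves \eqref{ME} almost everywhere.
\item[(iii)] For all $x,x'\in\OO$,
\[
\langle\UU(x)-\UU(x'),x-x'\rangle\le\sum_i\frac{(r_i-r)+2(\delta_i-\delta)}{2\lambda_i}\,(x_i-x_i')^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For \eqref{on} with $\epsilon>0$, the function $\UU$ is globally Lipschitz and (iii) says that it is nonincreasing. This is the solution of Theorem 3.1 of \cite{BBLL}. Some condition such as admissibility is needed already there: the unstable manifold of the stationary point is the graph of a second, increasing, solution of \eqref{base}.
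\end{remark}

\begin{proof}
Along an equilibrium $\dot U_i=\rho_iU_i-f_i(K)$, and therefore
\begin{equation}\label{second}
\ddot K_i=r_i\dot K_i+\delta_i\rho_iK_i-\lambda_if_i(K).
\end{equation}

\emph{Step 1: every equilibrium is bounded.} Suppose that $\delta_i\rho_iK_i^2>\lambda_i$ and $\dot K_i>0$ at some time $t$. Since $f_i\le1/K_i$, equation \eqref{second} shows that both inequalities persist. Then $\lambda_iU_i(t)\le\lambda_i/(\rho_iK_i(t))<\delta_iK_i(t)$, which contradicts $\dot K_i(t)>0$. Hence $K_i\le\max(x_i,\sqrt{\lambda_i/(\delta_i\rho_i)})$.

\emph{Step 2: equilibria from $\OO_\eta$ stay in some $\OO_{\eta'}$.} Consider \eqref{deff}, where only $\epsilon=0$ needs a proof. Since $f\ge0$, we have $0\le U_i(s)\le e^{\rho_i}U_i(t)$ for $s\in[t,t+1]$. Thus $|K(s)|\le C(|K(t)|+|U(t)|)$ on this interval. If this bound is at most $1/(1+\bar c)$, then $f_i\ge1$ on $[t,t+1]$ and $U_i(t)\ge e^{-\rho_i}$. So $|K|+|U|\ge\sigma$ at all times, where $\sigma>0$ depends only on the parameters. It follows that $\frac d{dt}|K|\ge\sigma\min_i\lambda_i-C'|K|$, which proves the claim.

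For \eqref{on}, let $x_*>0$ solve $\delta_1\rho_1x_*=\lambda_1f(x_*)$. If $K<x_*$ and $\dot K<0$ at some time, then $\ddot K<0$ from then on by \eqref{second}, and $K$ leaves $\OO$. Hence $K\ge\min(x,x_*)$, and $U(0)\ge0$ when $x<x_*$.

\emph{Step 3: existence.} For \eqref{deff}, replace $f_i$ by $\min(f_i,M)$ with $M\ge1$. The paths with $K(0)=x$ and $0\le\dot K_i+\delta_iK_i\le\lambda_iM/\rho_i$ take values in $\OO$. They form a convex set, compact for locally uniform convergence. The map which computes $U$ from $K$, and then a new path from $U$, sends this set continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point. Step 2 applies to it uniformly in $M$, so the truncation is inactive for large $M$.

For \eqref{on}, compose $f$ with the projection of $\R$ onto the segment with endpoints $x$ and $x_*$. The same argument gives a bounded real-valued solution. If it were outside the segment and moving away from it, \eqref{second} would make it unbounded. So it stays in the segment and is an equilibrium.

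\emph{Step 4: an energy identity.} Let $K,\tilde K$ be equilibria from $x,x'$. Put $X=K-\tilde K$, $Y=f(K)-f(\tilde K)$ and
\[
W=\sum_i\frac{X_i}{\lambda_i}\Big(\dot X_i-\frac{r_i}2X_i\Big)=\langle X,U-\tilde U\rangle-\sum_i\frac{r_i+2\delta_i}{2\lambda_i}X_i^2 .
\]
By \eqref{second}, the terms $r_iX_i\dot X_i$ cancel in $\dot W$. For every $\alpha\in\R$ we obtain
\begin{equation}\label{energy}
\begin{gathered}
\frac d{dt}\big(e^{-2\alpha t}W\big)=e^{-2\alpha t}\big(Q_\alpha-\langle X,Y\rangle\big),\\
Q_\alpha=\sum_i\frac1{\lambda_i}\Big[(\dot X_i-\alpha X_i)^2+(\delta_i+\alpha)(\rho_i-\alpha)X_i^2\Big].
\end{gathered}
\end{equation}
For $\alpha=-\delta$ the right-hand side is nonnegative. Therefore
\[
\frac d{dt}\|X\|^2-r\|X\|^2\ge2W(t)\ge2W(0)e^{-2\delta t}.
\]
Multiply by $e^{-rt}$ and integrate up to infinity. Since $X$ is bounded, this gives
\begin{equation}\label{key}
\|X(t)\|^2\le-\frac{2W(0)}{r+2\delta}\,e^{-2\delta t}.
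\end{equation}
If $x=x'$, then $W(0)=0$ and $X\equiv0$, which proves (i). At $t=0$, \eqref{key} is (iii).

Let $x,x'\in\OO_\eta$ and $d=|\UU(x)-\UU(x')|$. By Step 2, $\UU$ is bounded on $\OO_\eta$ and
\[
d^2\le C\sup_t|X(t)|^2\le C'|W(0)|\le C''\big(d\,|x-x'|+|x-x'|^2\big).
\]
Hence $d\le C_\eta|x-x'|$. Inserting this in \eqref{key}, we also get
\begin{equation}\label{contract}
|K(t)-\tilde K(t)|\le C_\eta'\, e^{-\delta t}\,|x-x'| .
\end{equation}

\emph{Step 5: the master equation.} By uniqueness $U(t)=\UU(K(t))$. So \eqref{ME} holds at every interior point where $\UU$ is differentiable. The function $\UU$ is admissible, because $f\ge0$ in \eqref{deff} and by Step 2 in \eqref{on}.

Conversely, let $V$ be an admissible almost everywhere solution. Admissibility ensures that the field $(-\delta_ix_i+\lambda_iV_i(x))_i$ has a global forward flow $\Phi_t$ in $\OO$, with bounded orbits. Each $\Phi_t$ is locally bi-Lipschitz. By Fubini's theorem, for almost every $x$ the equation holds at $\Phi_t(x)$ for almost every $t$. Thus
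\[
V_i(x)=\int_0^te^{-\rho_is}f_i(\Phi_s(x))\,ds+e^{-\rho_it}V_i(\Phi_t(x))
\]
for almost every $x$, and then for every $x$ by continuity. On a bounded orbit the mean value theorem gives times $t_n\to\infty$ at which the $i$-th velocity, hence $V_i$, stays bounded. As $f_i$ is bounded below, we may pass to the limit along $t_n$. So the orbits are equilibria and $V=\UU$.
\end{proof}

\subsection{The stationary state}

Let $\mu_i=\lambda_i/(\delta_i\rho_i)$, and let $\pi_*$ be the unique positive root of
\[
p\Big(\epsilon+\sum_i\mu_i(p-c_i)_+\Big)=1 .
\]

\begin{proposition}
The point $K^*$ with coordinates $\mu_i(\pi_*-c_i)_+$ is the only stationary state. The equilibrium from $x\in\OO_\eta$ satisfies
\[
|K(t)-K^*|\le C_\eta\,e^{-\delta t}\,|x-K^*| .
\]
\end{proposition}

\begin{proof}
By \eqref{char}, $\pi(K^*)=\pi_*$. In both models $K^*_i=\mu_if_i(K^*)$, so the constant path $K^*$ is an equilibrium. Apply \eqref{contract} with $x'=K^*$.
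\end{proof}

The rate $\delta$ cannot be improved in general. If $c_i>\pi_*$ and $\delta_i=\delta$, the equilibrium from $K^*+e_i$ is $K^*+e^{-\delta t}e_i$. In economic terms, the long-run security of the chain does not depend on who owned the machines initially.

\section{Extensions of the model}\label{ext}

In this section $f$ is given by \eqref{deff} and, as in \cite{BBLL}, all machines depreciate at the same rate $\delta$. We put $\rho=r+\delta$, $\gamma_i=r_i+2\delta$ and $\gamma=r+2\delta$. Given two equilibria, we use the rescaled differences
\[
(k,u,y)=e^{\delta t}\big(K-\tilde K,\ U-\tilde U,\ f(K)-f(\tilde K)\big).
\]
They satisfy $\langle k,y\rangle\le0$.

\subsection{Random rewards and costs}\label{random}

Let $R$ and the $c_i$ be nonnegative progressively measurable processes on a filtered space satisfying the usual conditions. We assume $\E\int_0^\infty e^{-\rho t}\bar c(t)\,dt<\infty$. An equilibrium is now a continuous adapted process in $\OO$ which satisfies \eqref{eq}, where the integral has finite expectation and $U_i(t)$ is its conditional expectation $\E_t$ at time $t$.

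\begin{theorem}\label{thmrandom}
Let $x\in\OO$. There is at most one equilibrium from $x$. There is one if
\begin{equation}\label{cond}
\E\int_0^\infty e^{-2(r+\delta)t}R(t)\,dt<\infty .
\end{equation}
If $R$ is deterministic, condition \eqref{cond} is also necessary.
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{BBLL} has one population of always-on machines and a reward bounded above and below. Here the reward may jump or vanish. It may also be a geometric Brownian motion with any volatility and any drift smaller than $2(r+\delta)$.
\end{remark}

\begin{proof}
Number the populations so that $r_1=r$, and let $\beta_i=r_i-r$. Since $f_i\le\pi\le f_1+\bar c$, every equilibrium satisfies
\begin{equation}\label{dom}
\E\int_0^\infty e^{-\rho s}\pi\,ds<\infty,\qquad 0\le e^{-\rho t}U_i(t)\le\E_t\int_t^\infty e^{-\rho s}\pi\,ds .
\end{equation}

\emph{Uniqueness.} We have $\dot k_i=\lambda_iu_i$, and $u_i$ has drift $(\gamma+\beta_i)u_i-y_i$. Define
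\[
\nu=\sqrt{1+\|k\|^2},\qquad B=\sum_i\frac{\beta_i}{2\lambda_i}k_i^2,\qquad Z=\frac{\langle k,u\rangle-B}{\nu}=\dot\nu-\frac B\nu .
\]
The processes $k$, $\nu$ and $B$ are absolutely continuous. Up to a local martingale, $Z$ therefore has drift
\[
\frac{\sum_i\lambda_iu_i^2-\dot\nu^2-\langle k,y\rangle}{\nu}+\gamma\dot\nu+\frac{B\dot\nu}{\nu^2}.
\]
The first term is nonnegative by the Cauchy--Schwarz inequality. Where $Z>0$ we have $\dot\nu\ge Z>0$, so the drift is at least $\gamma Z$. By Tanaka's formula, $e^{-\gamma t}Z_+$ is a local submartingale. It is at most $Ce^{-\gamma t}|u|=Ce^{-\rho t}|U-\tilde U|$. By \eqref{dom} it is of class (D) and tends to $0$ in $L^1$, so it vanishes. Hence $\frac d{dt}\|k\|^2=2\langle k,u\rangle\le2B\le C\|k\|^2$, and $k\equiv0$.

\emph{Existence for a truncated problem.} Let
\[
A_n=\{(t,\omega):\ t\le n,\ 1/n\le R\le n,\ \bar c\le n\},\qquad f^n=\mathbf 1_{A_n}f .
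\]
By Lemma \ref{static}, $f^n$ is bounded and $L$-Lipschitz on the states larger than $e^{-\delta t}x$, for some $L$. Let $\mathcal Y$ be the closed cone of nonnegative progressive processes in $L^2(dt\otimes\mathbb P)$ which vanish for $t>n$. For $g\in\mathcal Y$, let $\mathcal K(g)\ge e^{-\delta t}x$ be the hashrate given by \eqref{eq} with $g$ in place of $f(K)$.

For the differences $Y=g-\tilde g$ and $X=\mathcal K(g)-\mathcal K(\tilde g)$, identity \eqref{energy} holds up to a true martingale. Moreover $W(0)=0$, and $W$ decays like $e^{-2\delta t}$ after time $n$. Thus, for $\alpha\ge0$,
\begin{equation}\label{senergy}
e^{-2\alpha t}\,\E W(t)=\E\int_t^\infty e^{-2\alpha s}\big(\langle X,Y\rangle-Q_\alpha\big)ds,
\end{equation}
and both sides vanish at $t=0$. For $\alpha=0$ this gives $\E\int|X|^2\le C\,\E\int\langle X,Y\rangle$.

Call $\theta\in[0,1]$ good if $K=\mathcal K(\theta f^n(K)+\xi)$ has a solution for each $\xi\in\mathcal Y$. By the last inequality and the monotonicity of $-f^n$, this solution $K^\xi$ is unique and Lipschitz in $\xi$ for the $L^2$ norm, uniformly in $\theta$. If $\theta$ is good, the map $\xi'\mapsto\xi+\eta f^n(K^{\xi'})$ is a contraction of $\mathcal Y$ for $\eta$ below a threshold independent of $\theta$. Then $\theta+\eta$ is good. Since $0$ is good, so is $1$. We obtain an equilibrium $(K^n,U^n)$ for the profits $f^n$.

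\emph{Removing the truncation.} Let $m>n$, $X=K^m-K^n$ and $z=e^{-\rho t}X$. By Lemma \ref{static}, $\langle X,Y\rangle\le R\,\mathbf 1_{A_m\setminus A_n}$. By \eqref{cond},
\[
\varepsilon_n:=\E\int_0^\infty e^{-2\rho t}R\,\mathbf 1_{A_n^c}\,dt\longrightarrow0 .
\]
Apply \eqref{senergy} with $\alpha=\rho$, and write $b=\E\sum_i\beta_iz_i^2/\lambda_i$ and $\phi=\E\|z\|^2$. We get
\[
\int_0^\infty\big(\E\|\dot z\|^2+\gamma b\big)dt\le\varepsilon_n,\qquad \dot\phi+\gamma\phi-b=2e^{-2\rho t}\,\E W\le2\varepsilon_n .
\]
The first inequality shows that $K^n$ converges to a limit $K$ in $L^2(\Omega;C[0,T])$ for every $T$. Together, the two give $\sup_t\phi\le3\varepsilon_n/\gamma$. Consequently $e^{-\rho t}\E|K^n(t)|\to0$ as $t\to\infty$, uniformly in $n$.

The function $g_n(t)=e^{-\rho t}\E U_1^n(t)=\E\int_t^\infty e^{-\rho s}f_1^n(K^n)\,ds$ is nonincreasing. So $e^{-\rho t}\E K_1^n(t)\ge\lambda_1e^{-\gamma}g_n(t)$ for $t\ge1$, and $\sup_ng_n(t)\to0$. Since $f_i^n\le f_1^n+\bar c$, the tails of all the discounted profits are uniformly small. On $[0,T]$, $f^n(K^n)$ converges in measure to $f(K)$ and is dominated by $\bar c+C_TR$. It therefore converges in $L^1(e^{-\rho t}dt\otimes\mathbb P)$, and $K$ is an equilibrium.

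\emph{Necessity.} By \eqref{dom}, an equilibrium satisfies $\epsilon+\E|K(t)|\le Ce^{\rho t}$. If $R$ is deterministic, Lemma \ref{static} and Jensen's inequality give $\E\pi\ge Re^{-\rho t}/C$. Now \eqref{dom} implies \eqref{cond}.
\end{proof}

\subsection{A nonlinear supply of machines}\label{nonlinear}

We return to constant costs and $R=1$. The dynamics in \eqref{eq} become
\[
\dot K_i=-\delta K_i+F_i(U_i),
\]
and \eqref{ME} changes accordingly. Each supply $F_i:\R_+\to\R_+$ is Lipschitz, nondecreasing and not identically zero, with $F_i(0)=0$. A concave supply describes manufacturers who approach their capacity. A convex one, such as $\lambda(u-\bar u)_+$, describes machines which are not sold below a price $\bar u$. Let
\[
G(p)=\epsilon+\frac1\delta\sum_jF_j\big((p-c_j)_+/\rho_j\big),
\]
and let $\pi_*$ now be the unique root of $pG(p)=1$.

\begin{theorem}\label{thmF}
There is an equilibrium from every $x\in\OO$. It is unique in each of the following cases:
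\begin{enumerate}
\item[(a)] $F_i$ is concave for every $i$ such that $r_i>r$;
\item[(b)] $N\le2$;
\item[(c)] $\pi(x)\le\pi_*$.
\end{enumerate}
In cases (a) and (b), the master equation has a unique solution along characteristics, and this solution is continuous.
\end{theorem}

Identity \eqref{energy} is no longer available. We replace it by a property of all equilibria, which needs none of the conditions (a), (b), (c).

\begin{proposition}\label{mono}
Along every equilibrium, the price $\pi_t=\pi(K(t))$ is monotone in $t$ and tends to $\pi_*$. Moreover $K_i(t)\to F_i((\pi_*-c_i)_+/\rho_i)/\delta$.
\end{proposition}

\begin{proof}
We first bound the price. Suppose $\epsilon=0$, and choose $\bar u$ with $F_i(\bar u)>0$ for all $i$. Take $\eta>0$ with $\delta\eta<\min_iF_i(\bar u)$ and $1/\eta>\bar c+\bar u\max_i\rho_i$. In the region where $|K|\le\eta$ and $\sum_iF_i(U_i)\le\delta\eta$, each $U_i$ is below $\bar u$ and decreases at a rate bounded away from zero. This region is thus forward invariant, and it cannot be entered because $U\ge0$. Hence $|K|\ge\min(|x|,\eta)$. So $\pi_t$ is bounded, as it obviously is when $\epsilon>0$. Then $U$ and $K$ are bounded, and $\pi_t$ is bounded away from zero.

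We claim that
\begin{equation}\label{trap}
\min(\pi_{t_0},\pi_*)\le\pi_t\le\max(\pi_{t_0},\pi_*)\qquad\text{for }t\ge t_0 .
\end{equation}
Suppose that $p=\sup_{t\ge t_0}\pi_t$ exceeds the right-hand side, and let $q=\epsilon+S_p^-(K)-1/p$. By \eqref{char}, $q(t_0)>0$ and $0\le p-\pi_t\le p^2q_+$ for $t\ge t_0$. When no cost lies in $[\pi_t,p)$, we also have $q\le1/\pi_t-1/p$. So for small $\eta>0$ there is a first time $t_\eta>t_0$ at which $q=\eta$, and $\dot q(t_\eta)\le0$. Now
\begin{equation}\label{qdot}
\dot q=-\delta\,(q+1/p-\epsilon)+\sum_{c_j<p}F_j(U_j).
\end{equation}
For $c_j<p$ and $t\ge t_0$ we have $\rho_jU_j\le p-c_j$, hence $\dot U_j\le p-\pi_t$. It follows that $\ddot q+\delta\dot q\le Cq_+$ almost everywhere, so that $q(t_\eta+\tau)\le\eta\cosh(\sqrt C\tau)$ for $\tau\ge0$. Therefore $\pi_{t_\eta+\tau}\to p$ for every $\tau$ as $\eta\to0$, and $U_j(t_\eta)\to(p-c_j)/\rho_j$. By \eqref{qdot}, $\dot q(t_\eta)\to\delta(G(p)-1/p)$. This limit is positive because $p>\pi_*$, a contradiction.

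For the lower bound, take $p=\inf_{t\ge t_0}\pi_t$ and $q=1/p-\epsilon-S_p(K)$, and sum over $c_j\le p$. Now $\pi_t-p\le Cq_+$ and $-\dot U_j\le\pi_t-p$. The same argument gives $\dot q(t_\eta)\to\delta(1/p-G(p))>0$, again a contradiction.

By \eqref{trap} the price is monotone. If $p$ is its limit, then $U_i\to(p-c_i)_+/\rho_i$, and $K_i$ converges accordingly. Then \eqref{char} gives $pG(p)=1$.
\end{proof}

The next lemma compares discount rates.

\begin{lemma}\label{abel}
Let $g$ be continuous with $g=O(e^{\delta t})$, and set $g_\theta(t)=\int_t^\infty e^{-\theta s}g(s)\,ds$ for $\theta>\delta$. Suppose that $g_\theta(t_1)=\max_{[t_1,\infty)}g_\theta>0$. Then $g_{\theta'}(t_1)>0$ for all $\theta'\ge\theta$. If in addition $g_\theta\ge0$ on $[t_1,\infty)$, this holds for all $\theta'>\delta$.
\end{lemma}

\begin{proof}
With $\mu=\theta'-\theta$, integration by parts gives
\[
g_{\theta'}(t_1)=e^{-\mu t_1}g_\theta(t_1)-\mu\int_{t_1}^\infty e^{-\mu s}g_\theta(s)\,ds .
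\]
Both claims follow, since $g_\theta$ tends to zero at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
If $K\ge e^{-\delta t}x$, then $\pi_t$ and $U$ are $O(e^{\delta t})$, because $\rho_i>\delta$. Existence thus follows as in Step 3 above, on the set of paths with $0\le\dot K_i+\delta K_i\le Ce^{\delta t}$. The bounds in the proof of Proposition \ref{mono} are locally uniform in $x$. By the Ascoli theorem, uniqueness from every point therefore implies that $\UU$ is continuous.

Consider two equilibria from $x$. The differences $k,u,y$ are $O(e^{\delta t})$ and satisfy
\[
k(0)=0,\qquad\dot k_i=\ell_iu_i,\qquad u_i(t)=\int_t^\infty e^{-\gamma_i(s-t)}y_i(s)\,ds .
\]
Here $\ell_i\ge0$ is the mean of the right derivative of $F_i$ between $U_i$ and $\tilde U_i$.

\emph{Case (c).} Both prices are nondecreasing. Suppose that they differ, and let $T=\sup\{t:\pi_t\ne\tilde\pi_t\}\le\infty$. They have a common limit $p$ at $T$. Choose $T_0<T$ such that no cost lies in $[\min(\pi_{T_0},\tilde\pi_{T_0}),p)$, and put $g=e^{\delta t}(\pi-\tilde\pi)$. On $[T_0,\infty)$ we have $y_j=g$ if $c_j<p$, and $y_j=0$ otherwise.

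After exchanging the equilibria if necessary, $g_\gamma$ has a positive maximum on $[T_0,\infty)$. Let $t_1$ be the last time at which it is attained. By Lemma \ref{abel}, $u_j(t_1)>0$ whenever $c_j<p$. Moreover $g>0$ at times arbitrarily close to $t_1$ on its right. Fix such a time $t_2$ at which $u(t_2)\ge0$, and set
\[
\sigma(t)=\sum_{c_j<\tilde\pi_t}k_j(t).
\]
This function is left-continuous, and $\sigma(t_2)<0$ by \eqref{between}. Let $t_0$ be the infimum of the times $t$ such that $\sigma<0$ on $[t,t_2]$.

By \eqref{char}, $\pi\ge\tilde\pi$ on $(t_0,t_2]$. So $y\ge0$ there, and $u\ge0$ on $[t_0,t_2]$. If $c_j\ge\tilde\pi_{t_0}$, then also $y_j\ge0$ on $[0,t_0]$, because $\tilde\pi$ is nondecreasing. For these $j$ we get $u_j\ge0$ on $[0,t_2]$, hence $k_j(t_2)\ge0$. Therefore
\[
\sigma(t_0)\le\sum_{c_j<\tilde\pi_{t_0}}k_j(t_2)\le\sigma(t_2)<0 .
\]
Left-continuity forces $t_0=0$, which contradicts $k(0)=0$. So the prices coincide, and so do the equilibria.

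\emph{Case (a).} By case (c) we may assume that both prices, hence $U$ and $\tilde U$, are nonincreasing. Let $A_i(t)=\int_0^tk_iu_i\,ds$ and $A=\sum_iA_i$. If $F_i$ is concave, then $\ell_i$ is nondecreasing in time. Integration by parts shows that, for $\eta>0$,
\[
\int_0^t\frac{\ell_i}{\ell_i+\eta}\,k_iu_i\,ds=\frac12\int_0^t\frac{d(k_i^2)}{\ell_i+\eta}\ge0 .
\]
As $k_i=0$ wherever $\ell_i=0$, letting $\eta\to0$ gives $A_i\ge0$. Consequently
\[
\dot A=\langle k,u\rangle=\int_0^t\Big(\sum_i\ell_iu_i^2-\langle k,y\rangle\Big)ds+\sum_i\gamma_iA_i\ \ge\ \int_0^t\sum_i\ell_iu_i^2\,ds+\gamma A .
\]
But $A(0)=0$, $A=O(e^{2\delta t})$ and $\gamma>2\delta$. So $\ell_iu_i^2=0$ almost everywhere, and $k\equiv0$.

\emph{Case (b).} The case $N=1$ is part of (a). Let $N=2$, $c_1\le c_2$ and $h=k_1+k_2$. The profit $f_2$ is a nonincreasing function of $x_1+x_2$, and $f_1-f_2$ is a nonincreasing function of $x_1$. Hence there are bounded measurable $a,b\ge0$ with $y_2=-ah$ and
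\[
\dot k_1=\ell_1u_1,\quad\dot h=\ell_1u_1+\ell_2u_2,\quad\dot u_1=\gamma_1u_1+ah+bk_1,\quad\dot u_2=\gamma_2u_2+ah .
\]
A linear system with nonnegative off-diagonal coefficients and nonnegative sources preserves nonnegativity. This gives two facts.
\begin{itemize}
\item[(F)] If $k_1,h,u_1,u_2$ are all $\ge0$, or all $\le0$, at time $t$, then $u(t)=0$. Indeed the signs persist, so $e^{-\gamma_is}|u_i(s)|$ is nondecreasing for $s\ge t$, while it tends to $0$.
\item[(B)] If $k_1\ge0$ on $[0,t]$ and $h,-u_1,-u_2$ are all $\ge0$ at time $t$, then they are all $\ge0$ at time $0$. This is seen by reversing time.
\end{itemize}
If $u(0)=0$, all differences vanish. Otherwise, by (F) and after exchanging the equilibria, $u_1(0)>0>u_2(0)$. Let $t_1>0$ be the supremum of the times up to which $k_1\ge0$ and $u_2<0$. By (B),
\begin{equation}\label{imp}
h(t)\ge0\ \Longrightarrow\ u_1(t)>0\qquad\text{for every finite }t\le t_1 .
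\end{equation}
Suppose $t_1<\infty$. If $u_2(t_1)=0$, then $h>0$ at times arbitrarily close to $t_1$, so $h(t_1)\ge0$. Then \eqref{imp} contradicts (F). If $u_2(t_1)<0$, there is a time slightly after $t_1$ at which $k_1<0$ and $u_1<0$, with $u_2<0$ up to that time. There $k_2\le0$, so $h<0$, and this contradicts (F) as well.

Thus $t_1=\infty$. With $g=ah$, the function $g_{\gamma_2}=-e^{-\gamma_2t}u_2$ is positive. At its last maximum point $t_2$ we have $h(t_2)\ge0$, so $u_1(t_2)>0$ by \eqref{imp}. However $k_1\ge0$ and Lemma \ref{abel} give $e^{-\gamma_1t_2}u_1(t_2)\le-g_{\gamma_1}(t_2)<0$. This contradiction ends the proof.
\end{proof}

\subsection{Three populations with a convex supply}

We now show that the restrictions in Theorem \ref{thmF} cannot simply be dropped.

\begin{theorem}\label{counter}
Let $N=3$, $\epsilon=0$, $(c_1,c_2,c_3)=(0,1,1)$ and $(\rho_1,\rho_2,\rho_3)=(4,1,3)$. For every small enough $\delta>0$, there are convex piecewise affine supplies for which some state has at least two equilibria. For these supplies the master equation has no continuous solution along characteristics.
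\end{theorem}

\begin{proof}
Let $\kappa=1+\delta$ and $F_0(v)=(4v-1/\kappa+\delta\kappa)_+$. We take
\[
F_1(v)=F_0(v)+\Lambda(v-\bar u_1)_+,\qquad F_2(v)=4v,\qquad F_3(v)=\Lambda(v-\bar u_3)_+ .
\]
The constants $\bar u_1,\bar u_3,\Lambda$ are chosen in Step 3, and we set $\Lambda=0$ until then. We write $H=|K|$. We construct a family of equilibria backward in time and show that two of them meet.

\emph{Step 1: the final phase.} Let $(\chi,v)$ be the equilibrium from $1$ of population $1$ alone. Its stationary price is $1/\kappa$. By Proposition \ref{mono}, $\chi\ge1$, $v$ is nonincreasing and $1/\kappa\le4v<1$. Extend this path to negative times by
\[
\dot v=4v-1,\qquad\dot\chi=F_0(v)-\delta\chi=4v-1/\kappa+\delta(\kappa-\chi).
\]
While $0\le\chi\le1$, we have $\dot v<0$ and $\delta^2\le\dot\chi\le3\delta$. So $v=\psi(\chi)$ for a smooth function $\psi$ on $(0,1)$, with $\psi'<0$. The passage from $\chi=1/2$ to $\chi=1$ takes a time at least $1/(6\delta)$. Therefore
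\begin{equation}\label{small}
0<1-4\psi(1/2)\le e^{-2/(3\delta)}.
\end{equation}
For $\xi$ near $1/2$, start from $K=(\xi,1/4,3/4-\xi)$. Let $(K_1,U_1)$ follow $(\chi,v)$, let $U_2=U_3=0$, and let $K_2,K_3$ decay at rate $\delta$. Then $H(0)=1$ and $\dot H\ge\delta(\kappa-H)$, so $H\ge1$. The price is $\min(1/K_1,1)$, and this path is an equilibrium.

\emph{Step 2: the earlier phase.} Extend these paths in the reversed time $s=-t$ by
\begin{equation}\label{back}
K_i'=\delta K_i-F_i(U_i),\qquad U_i'=1/H-c_i-\rho_iU_i .
\end{equation}
As long as $H<1$ and $K>0$, the price is $1/H$, and the extended path is an equilibrium from each of its points. Along the reference path $\xi=1/2$, variations $(k,h,u)$ of $(K_1,H,U)$ solve
\begin{equation}\label{var}
k'=\delta k-\ell_1u_1,\qquad h'=\delta h-\sum_i\ell_iu_i,\qquad u_i'=-\rho_iu_i-h/H^2,
\end{equation}
where $\ell_i=F_i'(U_i)$. Let $A$ and $B$ label the derivatives of the path in $\xi$ and in $s$. Both solve \eqref{var}. At $s=0$, \eqref{small} gives
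\[
(k,h,u)^A=(1,0,\psi'(1/2),0,0),\qquad (h,u)^B=(-\delta+o(\delta),\,o(\delta),0,0),
\]
with $u_1^B>0$. The signs in \eqref{var} then imply $h^B<0$ and $u_i^B>0$ for all $s>0$. So $H$ decreases and each $U_i$ increases along the reference path. In particular $\ell=(4,4,0)$. Define
\[
J=k^Ah^B-k^Bh^A,\qquad D=u_1^Au_3^B-u_1^Bu_3^A .
\]

As $\delta\to0$, the reference path converges on bounded intervals to the rest point $K=(1/2,1/4,1/4)$, $U=(1/4,0,0)$. Hence $(h,u)^A/|\psi'(1/2)|$ and $(h,u)^B/\delta$ converge to the solutions of
\[
h'=-4u_1-4u_2,\qquad u_i'=-\rho_iu_i-h,
\]
with initial data $(0,-1,0,0)$ and $(-1,0,0,0)$. These solutions have
\[
h^A=\tfrac37e^{2s}+\tfrac13e^{-2s}-\tfrac{16}{21}e^{-5s},\qquad h^B=-\tfrac9{14}e^{2s}-\tfrac16e^{-2s}-\tfrac4{21}e^{-5s}.
\]
A term $e^{\mu s}$ in $h$ contributes $-e^{\mu s}/(\mu+\rho_i)$ to $u_i$. Up to $O(e^{-3s})$, we thus have
\begin{align*}
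u_1^A&=-\tfrac1{14}e^{2s}-\tfrac16e^{-2s},&u_3^A&=-\tfrac3{35}e^{2s}-\tfrac13e^{-2s},\\
u_1^B&=\tfrac3{28}e^{2s}+\tfrac1{12}e^{-2s},&u_3^B&=\tfrac9{70}e^{2s}+\tfrac16e^{-2s}.
\end{align*}
For these limits, $D=\frac1{105}+O(e^{-s})$. We can therefore fix $T$, and then any small $\delta$, so that the reference path satisfies $K>0$ on $[0,T]$ and $D(T)>0$.

\emph{Step 3: two paths meet.} Set $\bar u_i=U_i(T)$ for $i=1,3$, and let $\Lambda>0$. This changes neither the final phase nor the reference path on $[0,T]$. After $T$ we have $\ell=(4+\Lambda,4,\Lambda)$. The reference path is at a kink only at time $T$. By dominated convergence, its derivative in $\xi$ still exists and solves \eqref{var}.

Fix $m>0$, put $s_1=T+m/\Lambda$, and let $\Lambda\to\infty$. Then $(K,U)(s_1)\to(K,U)(T)$. For both variations,
\[
u(s_1)\to u(T),\qquad k(s_1)\to(k-mu_1)(T),\qquad h(s_1)\to(h-mu_1-mu_3)(T).
\]
So $J(s_1)$ tends to a quadratic polynomial in $m$ with leading coefficient $D(T)>0$. Choose $m$, and then $\Lambda$, so that $J(s_1)>0$ and $K>0$ on $[0,s_1]$.

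Let $H_1=H(s_1)$. For $\xi$ near $1/2$, the path is a graph $K_1=\Psi(H,\xi)$ over $H\in[H_1,1]$, with
\[
\Psi(1,\xi)=\xi,\qquad\partial_\xi\Psi(H_1,1/2)=J(s_1)/h^B(s_1)<0 .
\]
For $\xi$ slightly above $1/2$, the function $\Psi(\cdot,\xi)-\Psi(\cdot,1/2)$ changes sign. So the two paths pass through a common point $(K_1,H)$.

The values of $U$ differ at this point. Otherwise, since \eqref{back} is a closed Lipschitz system in $(K_1,H,U)$, both paths would reach $H=1$ with the same $K_1$. Finally $c_2=c_3$, so redistributing the initial stock between populations $2$ and $3$ changes neither the price nor $U$. We thus have two equilibria from one state, and both have positive coordinates at all times.

\emph{Step 4: no continuous solution.} From a state with $H=1$ and $K_1$ near $1/2$, the equilibrium is unique. Indeed the price is at most $1$ by Proposition \ref{mono}, so $U_2=U_3=0$. Then $(K_1,K_2+K_3)$ is an equilibrium of a game with two populations, to which Theorem \ref{thmF} applies.

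Suppose that $\UU$ is a continuous solution. Both equilibria of Step 3 then lie on its graph when $H=1$. This graph is forward invariant under the locally Lipschitz flow of $(K,U)$. For small $t$, the map sending $x$ to the position at time $t$ of the orbit of $(x,\UU(x))$ is continuous and close to the identity. By Brouwer's theorem its image contains any given interior state once $t$ is small. So an orbit which is on the graph above an interior state was also on it slightly earlier. As the graph is closed, both equilibria lie on it from the start. Then $\UU$ takes two values at their common initial state, which is absurd.
\end{proof}

Adding populations whose cost is too high for them ever to mine gives multiple equilibria for every $N\ge3$. By Proposition \ref{mono}, all equilibria have the same limit. The indeterminacy affects the transition, and not the long-run security of the chain.

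\section{Comment on the monotone structure}\label{comment}

With one discount rate, a competitive equilibrium of this kind solves the problem of a planner, as in Lucas and Prescott \cite{LP}. Section 5 of \cite{BBLL} points out that this is lost with two rates. Monotonicity is lost too, so the correction term in Theorem \ref{main}(iii) cannot be removed.

To see this, take linear supplies, $N=2$, $\delta_1=\delta_2$, $r_1\ne r_2$ and $c_1,c_2<\pi_*$. Near $K^*$ all machines run forever. Moving a small stock from one population to the other then leaves the price path unchanged. By uniqueness, $\UU_i(x)=V_i(x_1+x_2)$ near $K^*$, with $V_i$ Lipschitz.

If $-\UU$ were monotone, we would have $(V_1'\zeta_1+V_2'\zeta_2)(\zeta_1+\zeta_2)\le0$ for all $\zeta\in\R^2$, almost everywhere. This forces $V_1'=V_2'$. Along equilibria starting near $K^*$, $U_1-U_2$ would be constant, and $\dot U_1=\dot U_2$ would give $\rho_1U_1+c_1=\rho_2U_2+c_2$. Since $\rho_1\ne\rho_2$, both $U$ and the price would be constant in time. This is false when $|x|\ne|K^*|$.

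The monotonicity asserted in Theorem 4.2 of \cite{BBLL} therefore fails in this case. Its existence and uniqueness statement is correct among admissible functions, by Theorem \ref{main}.

\section{Conclusion}\label{concl}

With linear investment, the mining game is well posed for any number of heterogeneous populations, and the reward need not be regularized. With nonlinear investment, the price is always monotone in time and the long-run hashrate is always determined. The transition is determined for concave supplies and for two populations, but not in general for three.

Some questions remain. We do not know a necessary and sufficient condition for existence when the reward is random. We have not combined nonlinear supplies with noise. Nor do our results cover the model of Section 4.3 of \cite{BBLL}, in which each population values its profits in its own fluctuating currency.

\end{document}
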